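\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\io}{\int_\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\mdiv}{\textup{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ut}{u_\tau}
\newcommand{\vt}{v_\tau}
\newcommand{\rt}{\rho_\tau}
\newcommand{\gt}{g_\tau}
\newcommand{\st}{\sigma_\tau}
\newcommand{\bt}{b_\tau}

\begin{document}
\title[An exponential PDE in crystal surface models]{A short proof of partial regularity for an exponential PDE in crystal surface models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Xu's existence and partial regularity theorem for the Neumann problem for $-\Delta\rho+au=f$, where $\rho=e^{-\mdiv(|\nabla u|^{p-2}\nabla u+\beta_0|\nabla u|^{-1}\nabla u)}$. Approximate solutions come from one application of Schauder's theorem. All uniform pointwise bounds come from one level set lemma and the mean value inequality. The argument covers every $p>1$ and every dimension $N$, and it improves the order of vanishing of $\rho$ at singular points from $N+2-\ve$ to $N+2$. We also show that one assertion of the theorem, $\rho\in W^{2,p^*}(\Omega)$, is false if convex domains with edges are admitted, and we prove a corrected form for such domains.
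\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\RN$ be a bounded domain which is convex or has a $C^2$ boundary, and write $\nu$ for its outer unit normal. We are concerned with the problem
\begin{align}
-\Delta e^{-\mdiv(\partial E(\nabla u))}+au&\ni f\quad\text{in }\Omega,\label{p1}\\
\nabla e^{-\mdiv(\partial E(\nabla u))}\cdot\nu&\ni0\quad\text{on }\po,\label{p2}\\
\nabla u\cdot\nu&=0\quad\text{on }\po\label{p3}
\end{align}
under the following hypotheses:
\begin{enumerate}
\item[(H1)] $E(z)=\frac1p|z|^p+\beta_0|z|$ for $z\in\RN$, where $p>1$ and $\beta_0>0$;
\item[(H2)] $a>0$ and $f\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$.
\end{enumerate}
The subdifferential $\partial E(z)$ consists of the vectors $|z|^{p-2}z+\beta_0\varphi$ with $|\varphi|\le1$ and $\varphi\cdot z=|z|$, the first term being $0$ at $z=0$.

The problem describes the relaxation of a crystal surface of height $u$ and energy $\io E(\nabla u)\,dx$. By the Gibbs--Thomson relation, the adatom density $\rho$ is the exponential of the chemical potential $-\mdiv(\partial E(\nabla u))$. Conservation of mass and Fick's law give $\partial_tu=\Delta\rho$ in suitable units \cite{MW,GLL}, and one implicit time step leads to \eqref{p1}.

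Liu and Xu \cite{LX} treated the evolution problem with $p=2$, $\beta_0=0$, and found that the exponent can be a measure with a singular part. For $\beta_0=0$ and $1<p\le2$, the stationary problem was solved by Xu \cite{X1} when $N\le4$, and the evolution problem by Price and Xu \cite{PX}. The theorem studied here is due to Xu \cite{X3}. It allows $\beta_0>0$ and provides a solution which is regular on an open set of full measure. The proof in \cite{X3}, the only one we know, uses three approximations, two Leray--Schauder arguments, two De Giorgi iterations, the John--Nirenberg inequality, a Moser iteration and the weak Harnack inequality. It takes several further steps from \cite{X1,X2}, and it is written out for $p\le2<N$.

Our method is as follows. For $0<\tau<1$ put
\begin{equation}\label{reg}
E_\tau(z)=\frac1p(|z|^2+\tau)^{\frac p2}+\beta_0(|z|^2+\tau)^{\frac12},\qquad
L_\tau(t)=\ln\frac{t^++\tau}{1+\tau t^+}\quad(t\in\mathbb R),
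\end{equation}
and consider the system
\begin{equation}\label{app}
-\Delta\rho+au=f,\qquad-\mdiv\,\nabla E_\tau(\nabla u)=L_\tau(\rho)\qquad\text{in }\Omega
\end{equation}
with Neumann conditions. Three observations shorten the proof.
\begin{enumerate}
\item We do not require the approximate density to be positive. Thus the first equation stays linear, and $L_\tau$ can be bounded. The fixed point map then has precompact range, and linear theory controls $\rho$ up to an additive constant.
\item A single level set lemma bounds $u$ from above, $\rho$ from below, and $|\nabla u|$ locally. For the gradient we apply it once, to a cutoff function times one directional derivative.
\item Since $u$ is bounded above, so is $\Delta\rho$, and the mean value inequality locates the regular set. This set has full measure, so it is enough to identify the limit of the flux there. We never need the gradients to converge pointwise.
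\end{enumerate}
From \cite{X1,X3} we keep the reduction to a system, the function $E_\tau$ and the energy estimate. We also keep two ideas of \cite{X3}: to compare the size of $\rho$ with a logarithmic bound for $u^+$, and to find regular points from the supersolution property of $\rho$. No result of those papers is used.

Let $p^*=\frac{Np}{N-p}$ if $p<N$. If $p\ge N$, let $p^*$ be any number in $[2,\infty)$. We restate the notion of solution of \cite[Definition 1.1]{X3}.

\begin{defn}\label{def}
A triplet $(u,\rho,\varphi)$, with flux $\sigma=|\nabla u|^{p-2}\nabla u+\beta_0\varphi$, is a weak solution of \eqref{p1}--\eqref{p3} if the following hold.
\begin{enumerate}
\item[(D1)] $0\le\rho\in W^{2,p^*}(\Omega)$, $u\in W^{1,p}(\Omega)$ and $\varphi\in(L^\infty(\Omega))^N$. The element $-\mdiv\,\sigma$ of $(W^{1,p}(\Omega))^*$ defined by $\xi\mapsto\io\sigma\cdot\nabla\xi\,dx$ is a bounded Radon measure $\mu$ on $\ob$, that is,
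\begin{equation}\label{mu}
\io\sigma\cdot\nabla\xi\,dx=\int_{\ob}\xi\,d\mu\quad\text{for all }\xi\in W^{1,p}(\Omega)\cap C(\ob).
\end{equation}
\item[(D2)] $-\Delta\rho+au=f$ a.e.\ in $\Omega$, $\nabla\rho\cdot\nu=0$ a.e.\ on $\po$, and the absolutely continuous part of $\mu$ has density $\ln\rho$. The set
\[
\Omega_0=\bigcup_{0<\ve<2}\Big\{x_0\in\Omega:\ \limsup_{R\to0}\frac1{R^{N+2-\ve}}\int_{B_R(x_0)}\rho\,dx>0\Big\}
\]
is open, and $|\Omega\setminus\Omega_0|=0$. Each point of $\Omega_0$ is regular: in a neighborhood of it, $\mu=\ln\rho\,dx$ and both $\nabla u$ and $\ln\rho$ are bounded.
\item[(D3)] $|\varphi|\le1$ and $\varphi\cdot\nabla u=|\nabla u|$ a.e.\ in $\Omega$.
\end{enumerate}
\end{defn}

\begin{thm}[Main theorem]\label{main}
Let \textup{(H1)} and \textup{(H2)} hold.
\begin{enumerate}
\item[(i)] If $\po$ is $C^2$, or if $\Omega$ is convex and $p^*\le2$, then \eqref{p1}--\eqref{p3} has a weak solution.
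\item[(ii)] If $\Omega$ is convex and $p^*>2$, the same is true with $W^{2,2}(\Omega)\cap W^{2,p^*}_{\rm loc}(\Omega)$ in place of $W^{2,p^*}(\Omega)$ in \textup{(D1)}.
\end{enumerate}
In both cases $u$ is bounded above and the singular part of $\mu$ is nonpositive. Moreover, there is a constant $c$ such that
\begin{equation}\label{van}
\int_{B_R(x_0)}\rho\,dx\le cR^{N+2}\quad\text{for all }x_0\in\Omega\setminus\Omega_0\text{ and }R<\textup{dist}(x_0,\po).
\end{equation}
\end{thm}

Theorem 1.2 of \cite{X3} asserts the existence of a weak solution when $\po$ is convex or $C^2$. Under the smoothness assumption on $\po$ with which that paper opens, part (i) is the whole of that theorem. If arbitrary convex domains are meant, then (ii) differs from it in one respect, namely the integrability of $\nabla^2\rho$ up to the boundary. Some such change is necessary, because on this reading the original statement is false.

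\begin{prop}\label{ex}
Let $N=3$, $p=2$ and $a,\beta_0>0$. There are a bounded convex domain $\Omega$ and a function $f\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ for which no triplet satisfies Definition \ref{def}.
\end{prop}

Section 2 lists the classical facts we quote, and Section 3 contains three lemmas on pointwise bounds. Theorem \ref{main} is proved in Section 4. Section 5 proves Proposition \ref{ex} and is independent of the rest.

\section{Preliminaries}

We write $\|\cdot\|_t$ for the norm of $L^t(\Omega)$, $p'=\frac p{p-1}$, and $(w)_{x,R}$ for the mean of $w$ over $B_R(x)$. Constants $c$ may depend on the data, but not on $\tau$ unless we say so. We fix
\[
s=N+p,\qquad q=\begin{cases}p^*&\text{if $\po$ is $C^2$},\\ \min\{p^*,2\}&\text{otherwise.}\end{cases}
\]

With $\omega=(|z|^2+\tau)^{1/2}$ and $\Pi=\omega^{-2}z\otimes z$, we have $0\le\Pi<I$ and
\[
\nabla E_\tau(z)=(\omega^{p-2}+\beta_0\omega^{-1})z,\qquad
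\nabla^2E_\tau(z)=\omega^{p-2}\big(I+(p-2)\Pi\big)+\beta_0\omega^{-1}(I-\Pi).
\]
Hence $E_\tau$ is strictly convex, and
\begin{gather}
E(z)\le E_\tau(z)\le c(1+|z|^p),\quad|\nabla E_\tau(z)|\le c(1+|z|^{p-1}),\quad\nabla E_\tau(z)\cdot z\ge|z|^p-1,\label{gr}\\
c^{-1}|z|^{p-2}I\le\nabla^2E_\tau(z)\le c|z|^{p-2}I\quad\text{if }|z|\ge1.\label{ell}
\end{gather}
The function $L_\tau$ is Lipschitz and nondecreasing on $\mathbb R$, and strictly increasing on $[0,\infty)$. It vanishes at $1$ and tends to $\pm|\ln\tau|$ at $\pm\infty$. For $t>0$, the number $L_\tau(t)$ lies between $0$ and $\ln t$.

If $w\in W^{1,m}(\Omega)$, $1\le m<\infty$, and $|\{w\ne0\}|\le\frac12|\Omega|$, then the inequalities of Poincar\'e and Sobolev give
\begin{equation}\label{poin}
\|w\|_m\le c\|\nabla w\|_m,\qquad\|w\|_1\le c\,|\{w\ne0\}|^{\frac1N}\|\nabla w\|_1.
\end{equation}
If $\Delta w\le M$ in the sense of distributions, with $M\ge0$, then $w-\frac M{2N}|x|^2$ is superharmonic. Therefore
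\begin{equation}\label{mvi}
w(x)\ge(w)_{x,R}-MR^2\quad\text{for a.e.\ $x$ with }\textup{dist}(x,\po)>R.
\end{equation}

We quote three more facts. The first is Schauder's theorem \cite[Corollary 11.2]{GT}.

\begin{lem}\label{sch}
A continuous map of a Banach space into itself with precompact range has a fixed point.
\end{lem}

For $h\in L^2(\Omega)$ with mean zero, let $Kh\in W^{1,2}(\Omega)$ be the function with mean zero such that
\begin{equation}\label{K}
\io\nabla Kh\cdot\nabla\xi\,dx=\io h\xi\,dx\quad\text{for all }\xi\in W^{1,2}(\Omega).
\end{equation}
The linear operator $K$ is bounded from $L^2(\Omega)$ to $W^{1,2}(\Omega)$.

\begin{lem}\label{cz}
If $h$ is also bounded, then $\|Kh\|_{W^{2,q}(\Omega)}\le c\|h\|_q$ and $\nabla Kh\cdot\nu=0$ a.e.\ on $\po$.
\end{lem}

See \cite[Section 2.4]{Gr} for $C^2$ domains and \cite[Section 3.2]{Gr} for convex domains with $q=2$. For convex domains with $q<2$, which occurs only if $N\ge3$, see \cite{AJ}.

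\begin{lem}\label{qual}
Fix $\tau$. If $u\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ solves $-\mdiv\,\nabla E_\tau(\nabla u)=g$ weakly, with $g\in L^\infty(\Omega)$, then $u\in C^1(\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$.
\end{lem}

For fixed $\tau$ this equation is nondegenerate, the eigenvalues of $\nabla^2E_\tau(z)$ being comparable to $(1+|z|)^{p-2}$ for all $z$. So the classical theory applies; see \cite[Chapter 4]{LU} or \cite{To}. We use the lemma only to justify differentiating the equation, as is also done in \cite{X3}, and we take no estimate from it.

\section{Three key lemmas}

The first lemma is a form of the classical truncation method; see \cite{St} and \cite[Chapter 2, Section 5]{LU}. The other two are applications of it.

\begin{lem}\label{level}
Let $1\le m\le s$, $v\in W^{1,m}(\Omega)$ and $0\le H\in L^s(\Omega)$, and put $Q_k=\{v>k\}$. Suppose that $|Q_{k_0}|\le\frac12|\Omega|$ and
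\[
\int_{Q_k}|\nabla v|^m\,dx\le\int_{Q_k}H^m\,dx\quad\text{for all }k\ge k_0.
\]
Then $v\le k_0+c\|H\|_s$ a.e.\ in $\Omega$.
\end{lem}

\begin{proof}
Let $y(k)=\io(v-k)^+dx=\int_k^\infty|Q_t|\,dt$ and $\delta=\frac1N-\frac1s>0$. For $k\ge k_0$, \eqref{poin} and H\"older's inequality give
\[
y(k)\le c|Q_k|^{\frac1N}\int_{Q_k}|\nabla v|\,dx\le\Lambda|Q_k|^{1+\delta},\qquad\Lambda=c\|H\|_s.
\]
Suppose $y(k_1)>0$ for some $k_1>k_0$, and put $\theta=\frac\delta{1+\delta}$. Since $y'(k)=-|Q_k|$ a.e., the inequality above says that $\frac d{dk}(y/\Lambda)^\theta\le-\theta/\Lambda$ a.e.\ on $(k_0,k_1)$. It also gives $(y(k_0)/\Lambda)^\theta\le|\Omega|^\delta$. Hence $k_1-k_0\le\Lambda|\Omega|^\delta/\theta$.
\end{proof}

\begin{lem}\label{upper}
Let $m\in\{2,p\}$, $w\in W^{1,m}(\Omega)$ and $g\in L^\infty(\Omega)$. Let $F\in(L^{m/(m-1)}(\Omega))^N$ satisfy $F\cdot\nabla w\ge|\nabla w|^m-1$ and $\io F\cdot\nabla\xi\,dx=\io g\xi\,dx$ for all $\xi\in W^{1,m}(\Omega)$. Then
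\[
w\le c\Big(1+\|w\|_1+\big\|(g^+)^{\frac1{m-1}}\big\|_s\Big)\quad\text{a.e.\ in }\Omega.
\]
\end{lem}

\begin{proof}
Let $k\ge k_0=1+2\|w\|_1/|\Omega|$, so that $Q_k=\{w>k\}$ has measure at most $\frac12|\Omega|$. Take $\xi=(w-k)^+$. By \eqref{poin} and Young's inequality,
\[
\int_{Q_k}|\nabla w|^mdx\le|Q_k|+\int_{Q_k}g^+(w-k)\,dx\le\frac12\int_{Q_k}|\nabla w|^mdx+c\int_{Q_k}\big(1+(g^+)^{\frac m{m-1}}\big)dx.
\]
Now apply Lemma \ref{level} with $H=c\big(1+(g^+)^{1/(m-1)}\big)$.
\end{proof}

The next estimate is known. It is proved by iteration in \cite{Ts}, \cite{BM} and \cite[Lemma 3.2]{X3}. As in \cite{Ts,X3}, we work only where the gradient is large. Truncating one derivative at a level comparable to the maximum of the gradient is familiar from the theory of the $p$-Laplacian \cite{Di,To}, and weighting this maximum by a cutoff function is Bernstein's device. Together they make iteration unnecessary.

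\begin{lem}\label{lip}
Let $u$ and $g$ be as in Lemma \ref{qual}. Let $B=B_r(x_0)$ satisfy $\overline B\subset\Omega$ and $|B|\le\frac12|\Omega|$. If $\|\nabla u\|_{L^1(B)}+\|g\|_{L^s(B)}\le\Lambda$, then $|\nabla u|\le c(r,\Lambda)$ on $B_{r/2}(x_0)$.
\end{lem}

\begin{proof}
Choose $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$, $\eta=1$ on $B_{r/2}(x_0)$ and $|\nabla\eta|\le c/r$. Put $\zeta=\eta^s$ and $S=\max\zeta|\nabla u|$. We must bound $S$, and may assume $S\ge2$. Let $e$ be the unit vector in the direction of $\nabla u$ at a maximum point. Then $v=\zeta\,\partial_eu$ belongs to $W^{1,2}(\Omega)$, is continuous, and has maximum $S$.

Let $k\ge S/2$. The set $Q_k=\{v>k\}$ has compact closure in $\{\zeta>0\}$, and
\begin{equation}\label{top}
S/2\le\zeta|\nabla u|\le S\quad\text{on }Q_k.
\end{equation}
In particular $|\nabla u|\ge1$ on $Q_k$. By \eqref{ell} and \eqref{top}, the matrix $A=(\zeta/S)^{p-2}\nabla^2E_\tau(\nabla u)$ satisfies $c^{-1}I\le A\le cI$ there.

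Differentiating the equation in the direction $e$ gives
\[
\io\nabla^2E_\tau(\nabla u)\nabla\partial_eu\cdot\nabla\xi\,dx=-\io g\,\partial_e\xi\,dx
\]
for all $\xi\in W^{1,2}(\Omega)$ with compact support. Take $\xi=\zeta^{p-1}(v-k)^+$, and on $Q_k$ put
\[
X=\zeta\nabla\partial_eu=\nabla v-v\frac{\nabla\zeta}\zeta,\qquad
Y=\zeta^{1-p}\nabla\xi=\nabla v+(p-1)(v-k)\frac{\nabla\zeta}\zeta.
\]
The result is
\begin{equation}\label{XY}
\int_{Q_k}AX\cdot Y\,dx=-S^{2-p}\int_{Q_k}\zeta^{p-1}g\,e\cdot Y\,dx.
\end{equation}
On $Q_k$ we have $0<v-k<v\le S$ and $|\nabla\zeta|/\zeta\le c\zeta^{-1/s}$. So by \eqref{top},
\[
|X-\nabla v|+|Y-\nabla v|\le cS\zeta^{-\frac1s}\le cS^{1-\frac1s}|\nabla u|^{\frac1s}.
\]
Using this and Young's inequality in \eqref{XY}, we find
\[
\int_{Q_k}|\nabla v|^2dx\le\int_{Q_k}H^2dx,\qquad H=c\big(S^{1-\frac1s}|\nabla u|^{\frac1s}+S^{2-p}|g|\big)\chi_B.
\]
Lemma \ref{level} with $k_0=S/2$ yields $S\le S/2+c(r,\Lambda)\big(S^{1-\frac1s}+S^{2-p}\big)$. Both exponents are less than $1$, so $S\le c(r,\Lambda)$.
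\end{proof}

\section{Proof of the main theorem}

We first solve \eqref{app}, then estimate the solutions, and finally let $\tau\to0$.

\begin{clm}\label{c1}
For each $\tau\in(0,1)$ there are $\ut\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ and $\bt\in\mathbb R$ such that $\io(f-a\ut)\,dx=0$ and the functions
\[
\vt=K(f-a\ut),\qquad\rt=\bt+\vt,\qquad\gt=L_\tau(\rt),\qquad\st=\nabla E_\tau(\nabla\ut)
\]
satisfy
\begin{equation}\label{weak}
\io\st\cdot\nabla\xi\,dx=\io\gt\xi\,dx\quad\text{for all }\xi\in W^{1,p}(\Omega).
\end{equation}
\end{clm}

\begin{proof}
Let $v\in L^2(\Omega)$. The function $I(b,v)=\io L_\tau(b+v)\,dx$ is continuous on $\mathbb R\times L^2(\Omega)$ and tends to $\pm|\Omega||\ln\tau|$ as $b\to\pm\infty$. So it vanishes for some $b$. For this $b$ the set $\{b+v\ge1\}$ has positive measure, whence $I(b-\ve,v)<0<I(b+\ve,v)$ for all $\ve>0$. Thus the zero $b=b(v)$ is unique and depends continuously on $v$.

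Put $g=L_\tau(b(v)+v)$. Let $u$ be the unique minimizer of the strictly convex, coercive functional
\[
\io\big(E_\tau(\nabla w)-gw\big)\,dx\quad\text{on}\quad\Big\{w\in W^{1,p}(\Omega):\io(f-aw)\,dx=0\Big\}.
\]
Because $g$ has mean zero, $\io\nabla E_\tau(\nabla u)\cdot\nabla\xi\,dx=\io g\xi\,dx$ for all $\xi\in W^{1,p}(\Omega)$. Since $|g|\le|\ln\tau|$, comparison with a constant function gives $\|u\|_{W^{1,p}(\Omega)}\le c(\tau)$. Lemma \ref{upper}, applied to $\pm u$, then gives $\|u\|_\infty\le c(\tau)$. Hence the map $T(v)=K(f-au)$ has bounded range in $W^{1,2}(\Omega)$, and so precompact range in $L^2(\Omega)$.

If $v_n\to v$ in $L^2(\Omega)$, then $g_n\to g$ in $L^2(\Omega)$, and by boundedness also in $L^{p'}(\Omega)$. By lower semicontinuity, every weak limit point of $u_n$ in $W^{1,p}(\Omega)$ is the minimizer $u$. So $u_n\to u$ in $L^p(\Omega)$, and by boundedness in $L^2(\Omega)$. Thus $T$ is continuous. Lemma \ref{sch} provides a fixed point $\vt$, and we take $\bt=b(\vt)$.
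\end{proof}

\begin{clm}\label{c2}
$\|\ut\|_{W^{1,p}(\Omega)}+\|\st\|_{p'}+\|\vt\|_{W^{2,q}(\Omega)}\le c$.
\end{clm}

\begin{proof}
Take $\xi=f-a\ut$ in \eqref{weak} and $\xi=\gt$ in \eqref{K} to get
\[
\io\st\cdot\nabla(f-a\ut)\,dx=\io\gt(f-a\ut)\,dx=\io L_\tau'(\rt)|\nabla\rt|^2dx\ge0.
\]
By convexity, $\io E_\tau(\nabla\ut)\,dx\le\io E_\tau(a^{-1}\nabla f)\,dx\le c$. The mean of $\ut$ is fixed, so the first two bounds follow from \eqref{gr}. The third follows from Lemma \ref{cz}, because $q\le p^*$.
\end{proof}

\begin{clm}\label{c3}
We have $\bt\le c$, $\ut\le c$, $\|\gt\|_1\le c$, and $\|\gt^+\|_t\le c(t)$ for $1\le t<\infty$.
\end{clm}

\begin{proof}
Let $\ell=1+\ln(1+\bt^+)$. Since $\gt^+\le\ln(1+\bt^+)+\ln(1+|\vt|)$ and $\|\vt\|_1\le c$, we have $\|\gt^+\|_t\le c(t)\ell$. Apply Lemma \ref{upper} first to $w=\ut$, with $m=p$ and $g=\gt$, and then to $w=-\vt$, with $m=2$ and $g=a\ut-f$. This gives in turn
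\[
\ut\le c\,\ell^{\frac1{p-1}},\qquad-\vt\le c\,\ell^{\frac1{p-1}}.
\]
As $\gt$ has mean zero, $\bt+\vt\le1$ on a set of positive measure. Consequently
\[
\bt\le1+c\big(1+\ln(1+\bt^+)\big)^{\frac1{p-1}}.
\]
Hence $\bt\le c$ and $\ell\le c$. Finally, $\|\gt\|_1=2\|\gt^+\|_1\le c$.
\end{proof}

We can now choose a sequence $\tau\to0$ along which $\bt\to b\in[-\infty,\infty)$ and
\begin{align*}
\ut&\to u&&\text{weakly in $W^{1,p}(\Omega)$ and strongly in $L^p(\Omega)$},\\
\vt&\to v&&\text{weakly in $W^{2,q}(\Omega)$, strongly in $L^1(\Omega)$, and a.e.},\\
\st&\to\sigma&&\text{weakly in $(L^{p'}(\Omega))^N$},\\
\gt\,dx&\to\mu&&\text{weak$^*$ as measures on $\ob$}.
\end{align*}
Put $\rho=b+v$. By \eqref{reg}, $\gt\to\ln\rho$ a.e.\ on $\{\rho>0\}$ and $\gt\to-\infty$ a.e.\ elsewhere. Since $\|\gt\|_1\le c$, Fatou's lemma shows that $\rho>0$ a.e.\ and $\ln\rho\in L^1(\Omega)$. In particular $b$ is finite, so $\rt\to\rho$ weakly in $W^{2,q}(\Omega)$ and strongly in $L^1(\Omega)$. The linear relations pass to the limit. Thus \eqref{mu} holds, and
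\begin{equation}\label{lin}
-\Delta\rho+au=f\ \text{ a.e.\ in }\Omega,\qquad\nabla\rho\cdot\nu=0\ \text{ a.e.\ on }\po.
\end{equation}

\begin{clm}\label{c4}
The set $\Omega_0$ is open and has full measure, and \eqref{van} holds. Moreover, $\gt\to\ln\rho$ in $L^t_{\rm loc}(\Omega_0)$ for all $t<\infty$, and $|\nabla u|,\ln\rho\in L^\infty_{\rm loc}(\Omega_0)$.
\end{clm}

\begin{proof}
By Claim \ref{c3}, $\Delta\rt=a\ut-f\le M$ for some $M>0$ independent of $\tau$. Let
\[
U=\{x_0\in\Omega:\ (\rho)_{x_0,R}>MR^2\text{ for some }R<\textup{dist}(x_0,\po)\}.
\]
The definition of $\Omega_0$ shows that $\Omega_0\subset U$. Let $x_0\in U$, with radius $R$. The means $(\rt)_{x,R}$ converge uniformly in $x$ to the continuous function $(\rho)_{x,R}$. So by \eqref{mvi} there are $\delta\in(0,1)$ and a ball $B=B_r(x_0)$, as small as we please, such that
\begin{equation}\label{low}
\rt\ge\delta\quad\text{a.e.\ in $B$ for all small $\tau$}.
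\end{equation}
Then $\rho\ge\delta$ a.e.\ in $B$, and hence $B\subset\Omega_0$. Thus $\Omega_0=U$, this set is open, and \eqref{van} follows. Every Lebesgue point of $\rho$ at which $\rho>0$ lies in $\Omega_0$, so $|\Omega\setminus\Omega_0|=0$.

By \eqref{low}, $\ln\delta\le\gt\le\gt^+$ in $B$. Hence $\gt$ is bounded in every $L^t(B)$, $t<\infty$. Since it converges a.e.\ to $\ln\rho$, it converges in each of these spaces. Lemma \ref{lip} bounds $\nabla\ut$ uniformly on $B_{r/2}(x_0)$, so $u$ is Lipschitz there. Then $\Delta\rho=au-f$ is bounded on $B_{r/2}(x_0)$, and \eqref{mvi}, applied to $-\rho$ in this ball, bounds $\rho$ from above near $x_0$.
\end{proof}

The flux is identified by a local form of Minty's argument.

\begin{clm}\label{c5}
$\sigma\in\partial E(\nabla u)$ a.e.\ in $\Omega$.
\end{clm}

\begin{proof}
Let $0\le\eta\in C_0^\infty(\Omega_0)$ and take $\xi=\eta(\ut-u)$ in \eqref{weak}. By Claims \ref{c2} and \ref{c4}, $\eta\gt-\st\cdot\nabla\eta$ is bounded in $L^{p'}(\Omega)$. Therefore
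\[
\io\eta\,\st\cdot\nabla(\ut-u)\,dx=\io(\eta\gt-\st\cdot\nabla\eta)(\ut-u)\,dx\to0.
\]
For $z\in\RN$, convexity and $E_\tau\ge E$ give
\[
E_\tau(z)\ge E(\nabla\ut)+\st\cdot(z-\nabla u)-\st\cdot\nabla(\ut-u).
\]
Multiply by $\eta$, integrate, and let $\tau\to0$. By weak lower semicontinuity,
\[
\io\eta\,\big[E(z)-E(\nabla u)-\sigma\cdot(z-\nabla u)\big]\,dx\ge0.
\]
So at almost every point of $\Omega_0$ the bracket is nonnegative for all rational $z$, and hence for all $z$. Since $|\Omega\setminus\Omega_0|=0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Claim \ref{c5}, $\varphi=\beta_0^{-1}(\sigma-|\nabla u|^{p-2}\nabla u)$ satisfies (D3). We have $0\le\rho\in W^{2,q}(\Omega)$ and \eqref{mu}, which is (D1) in case (i). In case (ii), $\Delta\rho=au-f\in L^{p^*}(\Omega)$, so also $\rho\in W^{2,p^*}_{\rm loc}(\Omega)$ by the interior Calder\'on--Zygmund estimate.

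By Claim \ref{c4}, $\mu=\ln\rho\,dx$ on $\Omega_0$. The rest of $\mu$ is carried by the null set $\ob\setminus\Omega_0$ and is therefore singular. Together with \eqref{lin} and Claim \ref{c4}, this proves (D2) and \eqref{van}. Since $\gt\le\ln^+\rt$ and $\ln^+\rt\to\ln^+\rho$ in $L^1(\Omega)$, we have $\mu\le\ln^+\rho\,dx$. So the singular part is nonpositive. Finally, $u\le c$ by Claim \ref{c3}.
\end{proof}

\section{A convex domain with an edge}

The example rests on the dual singular functions of the theory of corners; see \cite[Chapter 4]{Gr}.

\begin{proof}[Proof of Proposition \ref{ex}]
Here $p^*=6$. In cylindrical coordinates $(r,\theta,x_3)$, let
\[
D=\{0<r<1,\ 0<\theta<2\pi/3\},\qquad\Omega=D\times(0,\pi).
\]
For $j\in\mathbb N$ put $t=jr$ and $\Theta_j=\cos(3\theta/2)\cos(jx_3)$, and define
\[
\Psi_j=t^{\frac12}e^{-t}\,\Theta_j,\qquad\Phi_j=2j^2\big(t^{-\frac32}+t^{-\frac12}\big)e^{-t}\,\Theta_j.
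\]
The formula
\[
\Delta\big(t^\alpha e^{-t}\Theta_j\big)=j^2\big[(\alpha^2-\tfrac94)t^{\alpha-2}-(2\alpha+1)t^{\alpha-1}\big]e^{-t}\Theta_j
\]
shows that $-\Delta\Psi_j=\Phi_j$ and $\Delta\Phi_j=0$. Both functions have zero normal derivative on the four flat faces of $\Omega$. On $\{r=1\}$ they and their gradients are $O(e^{-j/2})$. Also $\Psi_j\in C(\ob)$, $\Phi_j\in L^{6/5}(\Omega)$, and scaling gives
\begin{equation}\label{psi}
c^{-1}\le\|\nabla\Psi_j\|_2\le c,\qquad\|\nabla\Psi_j\|_1\le\frac cj,\qquad\sum_{k\ge1}|\Psi_{2^k}|\le c\ \text{ on }\ob.
\end{equation}
Integration in $x_3$ shows that the $\nabla\Psi_j$ are mutually orthogonal in $L^2$. Hence
\[
f=\sum_{k\ge1}\frac1k\Psi_{2^k}\in W^{1,2}(\Omega)\cap L^\infty(\Omega).
\]

Suppose that $(u,\rho,\varphi)$ is a weak solution. Put $w=f-au=-\Delta\rho$, which lies in $W^{1,2}(\Omega)\subset L^6(\Omega)$. We claim that
\begin{equation}\label{green}
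\io\nabla w\cdot\nabla\Psi_j\,dx=\io w\,\Phi_j\,dx+O(e^{-j/2})=O(e^{-j/2}).
\end{equation}
Both steps are Green's formula on $\Omega\cap\{r>\delta\}$, with $j$ fixed and $\delta\to0$. The error terms come from $\{r=1\}$, and the flat faces contribute nothing. It remains to check the terms on $\{r=\delta\}$.

In the first step this term is $O(\delta^{1/2})$ for smooth $w$, and the identity extends to $W^{1,2}(\Omega)$ by density. For the second step, let
\[
P=\int_0^\pi\rho\cos(jx_3)\,dx_3\in W^{2,6}(D)\subset C^{1,2/3}(\overline D).
\]
The normal derivative of $P$ vanishes on both straight sides of $D$, so $\nabla P(0)=0$. Thus $|\nabla P|\le cr^{2/3}$ and $|P-P(0)|\le cr^{5/3}$. Write $\Phi_j=\phi(r)\Theta_j$. Since $\cos(3\theta/2)$ has mean zero on $(0,2\pi/3)$, the term on $\{r=\delta\}$ is, up to sign,
\[
\delta\int_0^{2\pi/3}\big[\phi\,\partial_rP-\phi'\,(P-P(0))\big]_{r=\delta}\cos(3\theta/2)\,d\theta=O(\delta^{1/6}).
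\]
This proves \eqref{green}.

Now take $j=2^k$, and recall that $\nabla u=\sigma-\beta_0\varphi$. By \eqref{green}, \eqref{mu} and \eqref{psi},
\[
\frac1{ck}\le\io\nabla f\cdot\nabla\Psi_j\,dx=a\io\nabla u\cdot\nabla\Psi_j\,dx+O(e^{-j/2})\le a\int_{\ob}|\Psi_{2^k}|\,d|\mu|+c2^{-k}.
\]
The right-hand side is summable in $k$ by \eqref{psi}, while the left-hand side is not. This is a contradiction.
\end{proof}

\end{document}
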